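# A short proof of the classification of Fermi–Dirac equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Lu proved that, in every dimension $n\ge2$, an equilibrium of the spatially homogeneous Boltzmann equation for Fermi–Dirac particles is either a Fermi–Dirac distribution or the indicator function of a ball. We give a short, self-contained proof that treats both alternatives and all dimensions together. We show that the superlevel sets of an equilibrium are concentric balls, which reduces the problem to Cauchy's equation for a monotone function of one variable.

## 1. Introduction

Let $n\ge2$, and let $\mathbb S$ be the unit sphere of $\mathbb R^n$, with area $|\mathbb S|$. A *collision* is a triple $(v,v_*,\sigma)\in\mathbb R^n\times\mathbb R^n\times\mathbb S$. Its outgoing velocities are
$$
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\,\sigma,\qquad
v_*'=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\,\sigma .
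$$
We write $f,f_*,f',f_*'$ for the values of a function $f$ at $v,v_*,v',v_*'$. An *equilibrium* is a measurable function $f:\mathbb R^n\to[0,1]$ such that
$$
f'f_*'(1-f)(1-f_*)=ff_*(1-f')(1-f_*')\qquad\text{for a.e. collision.}\tag{1}
$$
Its entropy is $S(f)=\int\big(-f\log f-(1-f)\log(1-f)\big)\,dv$. We write $|E|$ for the Lebesgue measure of $E\subset\mathbb R^n$.

**Theorem 1** (Lu [6]). *Let $f$ be an equilibrium with $0<\int(1+|v|^2)f\,dv<\infty$. Put*
$$
M_0=\int f\,dv,\quad v_0=\frac1{M_0}\int vf\,dv,\quad M_2=\int|v-v_0|^2f\,dv,\quad
\gamma_n=\frac n{n+2}\Big(\frac n{|\mathbb S|}\Big)^{2/n}.
$$
*Exactly one of the following two cases occurs, and the three conditions listed in each case are equivalent.*

*Case (I):*

- $S(f)>0$, *that is,* $|\{0<f<1\}|>0$;
- $M_2>\gamma_nM_0^{(n+2)/n}$;
- $f(v)=\dfrac{ae^{-b|v-v_0|^2}}{1+ae^{-b|v-v_0|^2}}$ *a.e., for some $a,b\in(0,\infty)$.*

*Case (II):*

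- $S(f)=0$, *that is,* $|\{0<f<1\}|=0$;
- $M_2=\gamma_nM_0^{(n+2)/n}$;
- $f(v)=\mathbf 1_{\{|v-v_0|\le R\}}$ *a.e., for some $R\in(0,\infty)$.*

### Previous proofs

Lu proved the case $n=3$ in [5], using Montejano's characterization of balls by sections of constant width [7]. That method does not apply in the plane. The only earlier proof for all $n\ge2$ that I know of is the one in [6], which treats the two cases separately.

In Case (I), it proves continuity of $f$, propagates the inequality $0<f<1$ through $\mathbb R^n$, and cites the classification of collision invariants.

In Case (II), it proves Propositions 2 and 4 below, which occupy most of the paper. The geometric part uses structure theorems for bodies of constant width, the sharp bound on the ratio of their inradius to their circumradius, a planar case analysis, and induction on the dimension. The passage from measurable to compact sets uses weighted spherical integral inequalities and a quantitative density estimate.

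### What is new

The contribution of this paper is the proof, which makes three simplifications.

1. **One argument covers both cases.** Every superlevel set of an equilibrium satisfies the condition that characterizes balls. No separate regularity argument or classification of collision invariants is needed.
2. **The geometry is the same in all dimensions.** Reflecting one extremal contact point produces a forbidden rectangle. This replaces the cited theory of constant width, the radius bound, the case analysis and the induction.
3. **One continuity lemma handles the measure theory.** Applied twice, it shows that the set in question is essentially bounded and fills its support.

We use only basic integration theory and supporting hyperplanes of convex sets. The proof of the dichotomy also needs no moments: it suffices that $|\{f>\lambda\}|<\infty$ for every $\lambda>0$.

Several ingredients are adapted from [6] and are proved again here. These are identity (3), the choice of an extremal pair of contact points, the rectangle in Step 3 of Section 2, and the $L^1$ stability of the integral $J$ in Lemma 3. The change of variables in Lemma 3 is familiar from the cancellation lemma of [1], and the final moment computation is the bathtub principle [4, Theorem 1.14]. Combining rectangles with constant width goes back to work on Mizel's problem by Besicovitch [2] and Danzer [3]; see [8] for a survey. We do not use their theorem.

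### Elementary facts about collisions

The segments $[v,v_*]$ and $[v',v_*']$ are the diagonals of a rectangle, and every rectangle arises in this way. Throughout, rectangles may be degenerate. For every $z\in\mathbb R^n$,
$$
|v'-z|^2+|v_*'-z|^2=|v-z|^2+|v_*-z|^2.\tag{2}
$$

Write $v=m+\rho\nu$ and $v_*=m-\rho\nu$, with $\rho\ge0$ and $\nu\in\mathbb S$. Then $v'=m+\rho\sigma$, $v_*'=m-\rho\sigma$, and
$$
dv\,dv_*\,d\sigma=2^n\rho^{n-1}\,dm\,d\rho\,d\nu\,d\sigma .
$$
This measure is symmetric in $\nu$ and $\sigma$. Hence a statement true for a.e. collision remains so after *reversal*, the exchange of $(v,v_*)$ with $(v',v_*')$.

Integrating first in $m$ shows that a.e. collision has no vertex in a given null set. We may therefore modify sets and functions on null sets, and we take them to be Borel.

## 2. Compact sets

**Proposition 2.** *Let $K\subset\mathbb R^n$ be compact, with at least two points. Suppose that whenever two opposite vertices of a rectangle lie in $\partial K$, at least one of the other two lies in $K$. Then $K$ is a closed ball.*

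**Proof.** Let $C$ be the convex hull of $K$. For $u\in\mathbb S$ put
$$
h(u)=\max_{x\in K}x\cdot u,\qquad w(u)=h(u)+h(-u).
$$

*Step 1: the width $w$ is constant.* Let $x$ maximize and $y$ minimize $z\mapsto z\cdot u$ on $K$. Both lie in $\partial K$, so one of the points $\frac{x+y}2\pm\frac{|x-y|}2u$ lies in $K$. The midpoint $\frac{x+y}2$ is halfway between the two supporting hyperplanes normal to $u$. It follows that $|x-y|\le w(u)=(x-y)\cdot u$, and hence
$$
x-y=w(u)\,u.\tag{3}
$$
This holds for every choice of $x$ and $y$, so both are unique. Thus each supporting hyperplane meets $C$ in a single point, which lies in $\partial K$. In particular, $\partial C\subset\partial K$.

By (3), $w(\tilde u)\ge(x-y)\cdot\tilde u=w(u)\,u\cdot\tilde u$ for all $u,\tilde u\in\mathbb S$. Divide a great-circle arc from $u$ to $\tilde u$, of length $L\le\pi$, into $N\ge3$ equal parts. Applying the inequality to each part gives $w(\tilde u)\ge w(u)\cos^N(L/N)$. Letting $N\to\infty$ gives $w(\tilde u)\ge w(u)$. By symmetry, $w$ is a constant $d$.

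*Step 2: $K$ contains its circumscribed sphere.* Place the origin at the centre of a smallest closed ball containing $K$. Let $R$ be its radius and put $r=d-R$. Then $r\le h\le R$. Consider the nonempty compact set of contact directions
$$
U=\{u\in\mathbb S:Ru\in K\}=\{u:h(u)=R\}=\{u:h(-u)=r\}.
$$
For $u\in U$, identity (3) shows that $-ru$ is the unique minimizer of $z\cdot u$ on $K$.

Suppose that $r<R$. Choose $u_1,u_2\in U$ making the largest possible angle $\theta$. Then $\theta\ge\pi/2$. Otherwise $u\cdot u_1>0$ on the compact set $U$, and moving the centre slightly along $u_1$ would give a smaller enclosing ball.

Put $p=Ru_1$ and $q=-ru_2$. Both lie in $\partial K$, and
$$
-r=q\cdot u_2\le p\cdot u_2=R\cos\theta\le0 .
$$
Thus $0\le r<R$, so $p\ne q$. By uniqueness of the minimizer, the first inequality is strict. Consequently
$$
r>0,\qquad\theta<\pi,\qquad(p-q)\cdot u_2>0.\tag{4}
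$$

In the plane spanned by $u_1$ and $u_2$, take orthonormal coordinates whose first axis points along $p-q=Ru_1+ru_2$. This direction lies strictly between $u_1$ and $u_2$, so we can write
$$
u_1=(\cos\alpha,\sin\alpha),\qquad u_2=(\cos\beta,-\sin\beta),\qquad\alpha,\beta>0,\quad\alpha+\beta=\theta .
$$
By (4), $\beta<\pi/2$. Also $\alpha<\beta$, because $(p-q)\cdot(u_1-u_2)=(R-r)(1-\cos\theta)>0$. The reflected vector $u_3=(\cos\beta,\sin\beta)$ therefore makes the angle $2\beta\in(\theta,\pi)$ with $u_2$. By maximality of $\theta$ we have $u_3\notin U$, that is, $h(-u_3)>r$.

In these coordinates,
$$
p=(s,k),\qquad q=(-t,k),\qquad\text{where } t=r\cos\beta>0,\quad k=r\sin\beta>0 .
$$
Let $\bar q=(-t,-k)=-ru_3$. For every $u\in\mathbb S$ we have $\bar q\cdot u\le r\le h(u)$. The first inequality is strict unless $u=-u_3$, and then the second is strict. So $\bar q$ is an interior point of $C$, and $\ell\bar q\in\partial C\subset\partial K$ for some $\ell>1$.

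Consider the axis-parallel rectangle with opposite vertices $p$ and $\ell\bar q$. Its other two vertices are
$$
(s,-\ell k)\qquad\text{and}\qquad(-\ell t,k).
$$
The first has norm greater than $|p|=R$. The second has a smaller inner product with $u_2$ than the minimizer $q$. Neither lies in $K$, contrary to the hypothesis. Hence $r=R$, so $U=\mathbb S$, and the sphere $\{|x|=R\}$ lies in $\partial K$.

*Step 3: $K$ is the whole ball.* Let $|x|<R$. Two perpendicular rays from $x$ meet the sphere at points $y,z\in\partial K$. These are opposite vertices of a rectangle whose other vertices are $x$ and $y+z-x$. By (2), $|y+z-x|^2=2R^2-|x|^2>R^2$. Hence $x\in K$. ∎

## 3. Measurable sets

For a collision with $v\ne v_*$, put
$$
\xi=\sigma\cdot\frac{v_*-v}{|v_*-v|},\qquad W=1-|\xi| .
$$
The weight $W$ is positive a.e., and $\kappa=\int_{\mathbb S}W\,d\sigma>0$ depends only on $n$.

**Lemma 3.** *For integrable $g_1,g_2:\mathbb R^n\to[0,1]$, the function*
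$$
J[g_1,g_2](v)=\iint W\,g_1(v_*)\big(1-g_2(v')\big)\big(1-g_2(v_*')\big)\,dv_*\,d\sigma
$$
*is continuous, and it tends to $\kappa\int g_1$ as $|v|\to\infty$.*

**Proof.** Fix $v$ and $\sigma$, and take coordinates in which $v=0$ and $\sigma=e_n$. The map $v_*\mapsto v'$ becomes
$$
(y,t)\mapsto\tfrac12\big(y,\ t+\sqrt{|y|^2+t^2}\big),\qquad(y,t)\in\mathbb R^{n-1}\times\mathbb R .
$$
On $\{y\ne0\}$ it is smooth and injective, with Jacobian $2^{-n}(1+\xi)\ge2^{-n}W$. Hence $\int W|g(v')|\,dv_*\le2^n\|g\|_1$ for every $g\in L^1$. Replacing $\sigma$ by $-\sigma$ gives the same bound with $v_*'$ in place of $v'$. All factors in $J$ lie in $[0,1]$, so for any other admissible pair $\tilde g_1,\tilde g_2$,
$$
\sup_v\big|J[g_1,g_2](v)-J[\tilde g_1,\tilde g_2](v)\big|
\le|\mathbb S|\big(\|g_1-\tilde g_1\|_1+2^{n+1}\|g_2-\tilde g_2\|_1\big).
$$
By approximation, we may therefore assume that $g_1$ and $g_2$ are continuous and supported in a common ball, of diameter $D$ say.

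Continuity now follows from dominated convergence. For the limit, note that
$$
W\,|v-v_*|^2=2\min\big\{|v'-v_*|^2,\ |v_*'-v_*|^2\big\}.
$$
The integrand can differ from $Wg_1(v_*)$ only if $v_*$ and one of $v',v_*'$ lie in the ball. The difference is therefore at most $2D^2|v-v_*|^{-2}g_1(v_*)$, whose integral tends to $0$ as $|v|\to\infty$. ∎

**Proposition 4.** *Let $0<|E|<\infty$, and suppose that for a.e. collision*
$$
v,v_*\in E\ \Longrightarrow\ v'\in E\ \text{ or }\ v_*'\in E.\tag{5}
$$
*Then $E$ is a ball, up to a null set.*

**Proof.** Let $K$ be the closed set of points all of whose neighbourhoods meet $E$ in positive measure. Then $|E\setminus K|=0$, so we may assume that $E\subset K$. A continuous function that vanishes a.e. on $E$ vanishes everywhere on $K$.

*Step 1: $K$ is a ball.* By (5) and Fubini's theorem, $J[\mathbf 1_E,\mathbf 1_E]$ vanishes a.e. on $E$. By Lemma 3, it vanishes on $K$ and has a positive limit at infinity. So $K$ is compact.

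Suppose that some collision has $v,v_*\in K$ and $v',v_*'\notin K$. The latter condition persists on a neighbourhood of this collision. By the definition of $K$, that neighbourhood meets $E\times E\times\mathbb S$ in positive measure, contradicting (5). Thus Proposition 2 applies, and $K$ is a ball.

*Step 2: $E$ fills $K$.* Since $J[\mathbf 1_E,\mathbf 1_E]=0$ on $K$, the conclusion of (5) holds for a.e. collision with $v\in K$ and $v_*\in E$. Exchanging $v$ and $v_*$ leaves $v'$ and $v_*'$ unchanged, so $J[\mathbf 1_K,\mathbf 1_E]$ vanishes a.e. on $E$. By Lemma 3 again, it vanishes on $K$. Hence the conclusion of (5) holds for a.e. collision with $v,v_*\in K$. By reversal, for a.e. collision,
$$
v',v_*'\in K\ \Longrightarrow\ v\in E\ \text{ or }\ v_*\in E.\tag{6}
$$

Let $B=B(z,\delta)$ be an open ball with $B(z,2\delta)\subset K$. If $v,v_*\in B$, then $v',v_*'\in K$ by (2). So every collision with $v,v_*\in B\setminus E$ violates (6), which forces $|B\setminus E|=0$. Countably many such balls cover the interior of $K$, and the sphere $\partial K$ is null. Hence $|K\setminus E|=0$. ∎

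## 4. Proof of Theorem 1

In Steps 1–3 we use only that $f$ is an equilibrium, that it is not a.e. zero, and that the sets $E_\lambda=\{f>\lambda\}$, $0<\lambda<1$, have finite measure.

*Step 1: the superlevel sets are balls.* For a.e. collision,
$$
f>f'\quad\text{and}\quad f_*>f_*'\quad\text{do not both hold.}\tag{7}
$$
Indeed, these inequalities give $f(1-f')>f'(1-f)\ge0$ and $f_*(1-f_*')>f_*'(1-f_*)\ge0$. Multiplying them contradicts (1).

By (7), each $E_\lambda$ satisfies (5). By Proposition 4, it is either null or a.e. equal to a ball.

*Step 2: the balls are concentric.* Suppose that $E_\lambda$ and $E_\mu$ agree a.e. with open balls $B_1=B(c_1,R_1)$ and $B_2=B(c_2,R_2)$, where $c_1\ne c_2$. Choose a unit vector $e\perp c_1-c_2$, and numbers $0<\rho_i<R_i$ with $\rho_i^2+|c_1-c_2|^2>R_i^2$. The rectangle
$$
v=c_1+\rho_1e,\qquad v'=c_2+\rho_1e,\qquad v_*=c_2-\rho_2e,\qquad v_*'=c_1-\rho_2e
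$$
has $v\in B_1$, $v'\notin\overline{B_1}$, $v_*\in B_2$ and $v_*'\notin\overline{B_2}$. These conditions are open. Hence a set of collisions of positive measure has $f>\lambda\ge f'$ and $f_*>\mu\ge f_*'$, contradicting (7).

Translate the common centre to the origin. Let $R_\lambda$ be the radius of $E_\lambda$, with $R_\lambda=0$ if $E_\lambda$ is null. After modifying $f$ on a null set, we have
$$
f(v)=\phi(|v|^2),\qquad\phi(s)=\sup\{\lambda\in\mathbb Q\cap(0,1):s<R_\lambda^2\},
$$
where $\sup\emptyset=0$. The function $\phi:[0,\infty)\to[0,1]$ is nonincreasing and right-continuous. It tends to $0$ at infinity and is not identically zero.

*Step 3: the profile.* We claim that for all $s,t,\tau\ge0$,
$$
\phi(s+\tau)\,\phi(t)\,\big(1-\phi(s)\big)\big(1-\phi(t+\tau)\big)
=\phi(s)\,\phi(t+\tau)\,\big(1-\phi(s+\tau)\big)\big(1-\phi(t)\big).\tag{8}
$$
This is the identity in (1) for the following rectangle in a coordinate plane:
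$$
v=(\sqrt s,0),\qquad v'=(\sqrt s,\sqrt\tau),\qquad v_*=(\sqrt t,\sqrt\tau),\qquad v_*'=(\sqrt t,0).
$$
The collisions satisfying that identity are dense. So (8) holds whenever $\phi$ is continuous at $s$, $t$, $s+\tau$ and $t+\tau$. In general, replace $(s,t)$ by $(s+\varepsilon,t+\varepsilon)$. Since $\phi$ is monotone, the four arguments are continuity points for all but countably many $\varepsilon>0$. Letting $\varepsilon\downarrow0$ through such values proves (8), by right-continuity.

If $\phi$ takes only the values $0$ and $1$, then $\phi=\mathbf 1_{[0,R^2)}$ for some $R\in(0,\infty)$. Thus $f$ is the indicator function of a ball.

Otherwise, right-continuity gives an interval $[t,t+\delta]$, with $\delta>0$, on which $0<\phi<1$. Use this $t$ in (8), with any $s\ge0$ and $0\le\tau\le\delta$. The factors involving $t$ are positive. So if one of $\phi(s)$ and $\phi(s+\tau)$ equals $0$ or $1$, the other has the same value. Every point of $[0,\infty)$ can be reached from $t$ by steps of length at most $\delta$. Hence $0<\phi<1$ everywhere.

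Put $\psi=\log\frac{\phi}{1-\phi}$. Taking $t=0$ in (8) gives
$$
\psi(s+\tau)+\psi(0)=\psi(s)+\psi(\tau).
$$
Thus $\psi-\psi(0)$ is additive. It is therefore linear on the nonnegative rationals and, by monotonicity, on $[0,\infty)$. So $\psi(s)=\log a-bs$ with $a>0$, and $b>0$ because $\phi$ tends to $0$. That is,
$$
f(v)=\frac{ae^{-b|v|^2}}{1+ae^{-b|v|^2}} .
$$

*Step 4: entropy and moments.* Undo the translation. In both cases $f$ is radially symmetric about the common centre, so that centre is $v_0$. Thus $f$ has exactly one of the two forms in Theorem 1.

The entropy integrand is positive where $0<f<1$ and zero elsewhere. So $S(f)>0$ for the first form and $S(f)=0$ for the second.

Finally, let $B$ be the ball with centre $v_0$ and volume $M_0$. Its radius is $\rho=(nM_0/|\mathbb S|)^{1/n}$, and
$$
\int_B|v-v_0|^2\,dv=\frac n{n+2}\,\rho^2M_0=\gamma_nM_0^{(n+2)/n}.
$$
Since $\int(f-\mathbf 1_B)\,dv=0$,
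$$
M_2-\gamma_nM_0^{(n+2)/n}=\int\big(|v-v_0|^2-\rho^2\big)\big(f-\mathbf 1_B\big)\,dv .
$$
The integrand is nonnegative because $0\le f\le1$, and it vanishes a.e. exactly when $f=\mathbf 1_B$ a.e. Hence $M_2>\gamma_nM_0^{(n+2)/n}$ for the first form, and equality holds for the second. The two forms are exhaustive and mutually exclusive, so all the stated equivalences follow. ∎
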